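\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={6.5in,8.4in}, top=1.3in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\begin{document}

\title{Sharp bounds for path-monochromatic rooted trees in random tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f_T(k,\ell)$ be the largest order of a path-monochromatic arborescence of depth at most $\ell$ that is guaranteed in every $k$-edge coloring of a tournament $T$. For a random tournament on $n$ vertices we show that, for every $\ell\ge 2$, the ratio $f_T(k,\ell)/n$ exceeds $\frac12$ by $(1+o_k(1))\sqrt{\pi k/2}\cdot 2^{-k}$. The earlier bounds, due to Yuster, were exponentially far apart. We also show that $f_T(2,2)=(\frac34+o(1))n$, that $f_T(3,2)=(\frac23+o(1))n$, and that $f_T(2,\ell)=n-\Theta(\log n)$ for every fixed $\ell\ge3$. The last result disproves Yuster's conjecture that $f_T(2,3)=n$ and proves its asymptotic form.
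\end{abstract}

\section{Introduction}

A {\em tournament} is an orientation of a complete graph. An {\em arborescence} is a rooted tree whose edges point away from the root, and its {\em depth} is the largest distance of a vertex from the root. Given an edge coloring, an arborescence is {\em path-monochromatic} if none of its directed paths uses two colors. We say that $u$ {\em reaches} $v$ {\em in $\ell$ steps} if there is a monochromatic directed path of length at most $\ell$ from $u$ to $v$. The vertices that $u$ reaches in two steps are always spanned by a path-monochromatic arborescence of depth at most $2$. For larger $\ell$ more care is needed, as paths of different colors may share inner vertices.

Sands, Sauer and Woodrow \cite{SSW} proved that a $2$-edge colored tournament has a vertex with monochromatic paths to all the others. With $k$ colors a bounded number of starting vertices suffices, by a theorem of Bousquet, Lochet and Thomass\'e \cite{BLT}. That number is exponential in $k$ \cite{BDH} and is $O(k^22^k)$ \cite{CN}.

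Yuster \cite{Y} asked how much a single arborescence of bounded depth can cover. Following his notation, $f_T(k,\ell)$ is the minimum, over all $k$-edge colorings of $T$, of the largest order of a path-monochromatic arborescence of depth at most $\ell$. With no bound on the depth we write $f_T(k)$. The minima of these parameters over $n$-vertex tournaments are $f(k,\ell,n)$ and $f(k,n)$. Their values on a uniformly random $n$-vertex tournament are $f^*(k,\ell,n)$ and $f^*(k,n)$. We write whp for ``with probability tending to $1$ as $n\to\infty$''.

The star of a vertex of maximum out-degree contains more than half of the vertices. It is shown in \cite{Y} that whp both $f^*(k,2,n)/n$ and $f^*(k,n)/n$ exceed $\frac12$ by an amount between $\Omega(2^{-k}/k)$ and $O(3^{-k/3})$. Our first result determines this excess asymptotically. Put $M_k=\binom{k}{\lfloor k/2\rfloor}$.

\begin{theorem}\label{t:1}
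There are numbers $0\le\varepsilon_k\le\frac12$ with $\varepsilon_k=O(k^{-1/4}\log^2k)$ such that for every $k\ge2$, whp
$$
\text{(a)}\quad \frac{f^*(k,2,n)}{n}\ge\frac12+\frac{1-\varepsilon_k}{M_k}-o(1),
\qquad\quad
\text{(b)}\quad \frac{f^*(k,n)}{n}\le\frac12+\frac1{2M_{k-1}}+o(1)\;.
$$
\end{theorem}

Since $M_k\le 2M_{k-1}$, the two bounds on the excess are within a factor of $2$ for every $k$. As $k\to\infty$, both are asymptotic to $1/M_k\sim\sqrt{\pi k/2}\cdot2^{-k}$. So with many colors, unrestricted depth gives asymptotically no more than depth $2$.

For two colors and depth $2$, the bounds in \cite{Y} are $\frac{49}{72}-o(1)\le f^*(2,2,n)/n\le\frac34+o(1)$, the lower one relying on a computer search. We close this gap and settle three colors as well.

\begin{theorem}\label{t:2}
Whp, $f^*(2,2,n)=(\frac34+o(1))n$ and $f^*(3,2,n)=(\frac23+o(1))n$.
\end{theorem}

Yuster conjectured that $f^*(2,3,n)=n$ whp. This turns out to be false, and we find the order of magnitude of the number of missing vertices.

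\begin{theorem}\label{t:3}
Whp the following hold for all $\ell\ge3$:
$$
\text{(a)}\quad f^*(2,\ell,n)\ge n-600\lceil40\ln n\rceil,
\qquad\quad
\text{(b)}\quad f^*(2,\ell,n)\le n-\left\lfloor\frac{\log_2n-4}{2\ell+2}\right\rfloor.
$$
In particular, $f^*(2,\ell,n)=n-\Theta(\log n)$ for every fixed $\ell\ge3$.
\end{theorem}

In the extremal case, \cite{Y} shows that $f(k,n)/n\to\frac12$ for $k\ge3$. It also shows that $f(2,\ell,n)/n\to\frac{\ell}{\ell+1}$ if the Caccetta--H\"aggkvist Conjecture \cite{CH} holds. Without the conjecture, the latter limit was known to exist only for $\ell=2$. We record two simple strengthenings.

\begin{theorem}\label{t:4}
(i) The limit of $f(k,\ell,n)/n$ as $n\to\infty$ exists for all $k$ and $\ell$.\\
(ii) For all $k\ge3$, $\ell\ge1$ and $n\ge1$ we have $f(k,\ell,n)=f(k,n)=\lfloor n/2\rfloor+1$.
\end{theorem}

We have not been able to prove unconditionally that the limit for $k=2$ equals $\frac{\ell}{\ell+1}$. Nor have we eliminated the error term in Theorem \ref{t:1}, where we expect the upper bound to be the truth.

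\begin{conjecture}
For every $k\ge3$, whp $f^*(k,n)/n=\frac12+\frac1{2M_{k-1}}+o(1)$.
\end{conjecture}

Theorems \ref{t:1} and \ref{t:2} are proved in Section \ref{sec:k}, Theorem \ref{t:3} in Section \ref{sec:two}, and Theorem \ref{t:4} in Section \ref{sec:ext}.

\section{Depth $2$ arborescences in $k$-edge colored random tournaments}\label{sec:k}

We begin with the upper bounds. The coloring below uses an antichain of sets of colors. This is a classical device, and it underlies the lower bound of Beaudou, Devroye and Hahn \cite{BDH}. The case $j=k=2$ is the coloring by which \cite{Y} obtains the bound $\frac34$.

\begin{lemma}\label{l:upper}
Let $1\le j\le k$. Whp $f^*(k,2,n)/n\le\frac12+\frac1{2jM_{k-j}}+o(1)$. For $j=1$ the same bound holds for $f^*(k,n)/n$.
\end{lemma}
\begin{proof}
Use the elements of $[k-j]$ as {\em ordinary} colors and those of $\mathbb Z_j$ as {\em special} colors. Before exposing the edges, split the vertices as evenly as possible into $jM_{k-j}$ parts $V_{S,a}$. Here $S$ ranges over the $\lfloor(k-j)/2\rfloor$-subsets of $[k-j]$ and $a\in\mathbb Z_j$. An edge from $V_{S,a}$ to $V_{S',a'}$ receives an ordinary color from $S\setminus S'$ if $S\ne S'$, and the special color $a+a'$ if $S=S'$.

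No vertex has an incoming and an outgoing edge of the same ordinary color. A path of length $2$ in a special color ends in the part where it starts, since $a+a'=a'+a''$ gives $a=a''$. If $j=1$, this holds for paths of any length in the special color. So the root of an arborescence of the relevant kind reaches only its own part and its out-neighbors. By Chernoff's inequality, whp every vertex has $(\frac12+o(1))(1-\frac1{jM_{k-j}})n$ out-neighbors outside its part.
\end{proof}

For the lower bounds we pass to an auxiliary problem. A {\em $k$-template} is a finite nonempty set $K$ with a map $c:K\times K\to[k]$, that is, an edge-colored complete digraph with loops. We say that $x$ {\em covers} $y$ if $c(x,z)=c(z,y)$ for some $z\in K$. The three elements need not be distinct. Let $\gamma_k$ be the least integer such that every $k$-template has a set of at most $\gamma_k$ elements, called {\em roots}, that together cover all its elements.

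We choose roots greedily. Let $S(x)=[k]\setminus\{c(w,x):w\in K\}$ be the set of colors that do not enter $x$. Let $U$ be the set of elements not covered by the roots chosen so far, so that initially $U=K$. In a {\em step} we select some $x\in U$ and put
$$
J=\{c(x,y):y\in U\}\setminus S(x)\;.
$$
Note that $c(x,x)\in J$. For each $a\in J$ we add a root $w_a$ with $c(w_a,x)=a$, taking $w_a=x$ when $a=c(x,x)$. Since $x$ covers itself, $U$ becomes empty after finitely many steps.

Let $x_i$ be the element selected in step $i$ and let $J_i$ be the corresponding set $J$. Write $S_i=S(x_i)$ and $\bar S_i=S_i\cup J_i$. The number of roots is at most $\sum_i|J_i|$.

\begin{lemma}\label{l:skew}
However the elements are selected, $S_h\not\subseteq\bar S_i$ whenever $h<i$.
\end{lemma}
\begin{proof}
Let $a=c(x_h,x_i)$. If $a\notin S_h$, then $a\in J_h$, and the root $w_a$ of step $h$ covers $x_i$. This is impossible, so $a\in S_h$. As $a$ enters $x_i$, we have $a\notin S_i$. Finally, $x_h$ is a root from step $h$ on, and it covers every $y$ with $c(x_i,y)=a$. Hence $a\notin J_i$.
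\end{proof}

\begin{lemma}\label{l:sperner}
$\gamma_k\le M_k$.
\end{lemma}
\begin{proof}
Always select an $x\in U$ with $|S(x)|$ smallest, so that $|S_1|\le|S_2|\le\cdots$. Consider the sets $S_i\cup\{a\}$ with $a\in J_i$. Those with the same $i$ are distinct and have equal sizes. For $h<i$, Lemma \ref{l:skew} shows that $S_h\cup\{b\}$ is not contained in $S_i\cup\{a\}$. As the first set is not larger than the second, it does not contain it either. So we have an antichain of $\sum_i|J_i|$ distinct subsets of $[k]$, and Sperner's theorem \cite{S} bounds its size by $M_k$.
\end{proof}

For large $k$, a different order of selection saves a factor of $2$. The proof combines the standard greedy covering argument with Lubell's random chain \cite{L}.

\begin{lemma}\label{l:half}
$\gamma_k\le\left(\frac12+O(k^{-1/4}\log^2k)\right)M_k$.
\end{lemma}
\begin{proof}
Assume $k$ is large, and put $L=k^{3/4}$ and $j_0=\lceil\log_2k\rceil$. At any moment, call a subset of $[k]$ {\em rich} if it contains at least $L$ distinct sets of the form $S(x)$ with $x\in U$, and contains no set $S_h$ from a completed step. A set that is not rich never becomes rich.

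The {\em first phase} lasts as long as there are rich sets. In it we select an $x\in U$ for which $S(x)$ lies in the most rich sets. There are at most $2^k$ distinct sets $S(x)$, so each step destroys at least an $L/2^k$ fraction of the rich sets. After $\lceil 2^k\ln L/L\rceil$ steps at most $2^k/L$ rich sets remain, and each further step destroys at least one. The first phase thus has $O(2^k\log k/L)$ steps. In the {\em second phase} we select elements arbitrarily.

By Lemma \ref{l:skew}, the intervals ${\cal I}_i=\{Q:S_i\subseteq Q\subseteq\bar S_i\}$ are pairwise disjoint. In particular, the $S_i$ are distinct and $\sum_i2^{|J_i|}\le2^k$. If step $i$ is in the second phase, then $\bar S_i$ contains no $S_h$ from the first phase, and yet it was not rich when that phase ended. Therefore
\begin{equation}\label{e:few}
\bar S_i\ \text{contains}\ S_h\ \text{for fewer than $L$ steps $h$ of the second phase.}
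\end{equation}

Three kinds of steps contribute little to $\sum_i|J_i|$. Steps with $|J_i|>j_0$ contribute at most $2^kj_0/2^{j_0}\le2^kj_0/k$, since $j/2^j$ is non-increasing for integers $j\ge1$. The other steps of the first phase contribute $O(2^k\log^2k/L)$. Steps with $|S_i|<k/3$ contribute at most $k2^ke^{-k/18}$, by Hoeffding's inequality. As $2^k=O(\sqrt kM_k)$, these contributions total $O(k^{-1/4}\log^2k)M_k$.

Let $I$ be the set of remaining steps and let ${\cal F}=\bigcup_{i\in I}{\cal I}_i$. Since $2j\le2^j$ for positive integers $j$, we have $\sum_{i\in I}|J_i|\le|{\cal F}|/2$.

To bound $|{\cal F}|$, take a uniformly random maximal chain of subsets of $[k]$. Fix $i\in I$ and $Q\in{\cal I}_i$, and condition on the chain containing $Q$. Below $Q$, the chain deletes the elements of $Q$ in a uniformly random order. For $h\in I$, possibly $h=i$, let $E_h$ be the event that the chain contains a proper subset of $Q$ belonging to ${\cal I}_h$. This requires $S_h\subseteq Q$, which by \eqref{e:few} holds for fewer than $L$ values of $h$. Consider such an $h$.

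If $Q\subseteq\bar S_h$, then $E_h$ forces the first deleted element to be in $J_h$, so $\Pr[E_h]\le j_0/|Q|\le3j_0/k$. Otherwise, fix an element of $Q\setminus\bar S_h$. The event $E_h$ forces it to be deleted before all elements of $S_h$, so $\Pr[E_h]\le1/(|S_h|+1)\le3/k$.

The chain contains $Q$ with probability at least $1/M_k$. So $Q$ is the smallest member of ${\cal F}$ on the chain with probability at least $(1-3Lj_0/k)/M_k$. These events are disjoint for distinct $Q$, whence $|{\cal F}|\le M_k/(1-3Lj_0/k)=(1+O(k^{-1/4}\log k))M_k$.
\end{proof}

It remains to transfer these bounds to tournaments. A pair $(A,B)$ of disjoint vertex sets is {\em $\varepsilon$-regular} if the following holds for each color: whenever $A'\subseteq A$ and $B'\subseteq B$ satisfy $|A'|\ge\varepsilon|A|$ and $|B'|\ge\varepsilon|B|$, the density of edges of that color from $A'$ to $B'$ is within $\varepsilon$ of their density from $A$ to $B$. We use the directed, multicolored form of Szemer\'edi's regularity lemma (see \cite{AS,KS}).

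\begin{lemma}\label{l:reg}
For all $k$ and $\varepsilon>0$ there is an $m_1$ with the following property. The vertex set of every $k$-edge colored tournament of order at least $m_1$ has a partition into parts $V_1,\ldots,V_m$, with $1/\varepsilon\le m\le m_1$ and sizes differing by at most one, such that all but $\varepsilon m^2$ of the ordered pairs of distinct parts are $\varepsilon$-regular. \qed
\end{lemma}

\begin{lemma}\label{l:transfer}
For every fixed $k$, whp $f^*(k,2,n)/n\ge\frac12+\frac1{2\gamma_k}-o(1)$.
\end{lemma}
\begin{proof}
Let $e(A,B)$ count the edges from $A$ to $B$. By Hoeffding's inequality and a union bound over $4^n$ pairs, whp the random tournament $T$ satisfies
\begin{equation}\label{e:disc}
\left|e(A,B)-\tfrac12|A||B|\right|\le3n^{3/2}\qquad\text{for all }A,B\subseteq V(T)\;.
\end{equation}
Fix $\delta>0$, and an integer $s$ with $\delta(s-1)\ge1$ and $se^{-2\delta^2(s-1)}\le\frac14$. Choose $\eta>0$ sufficiently small in terms of $k,\delta,s$, and then $\varepsilon>0$ sufficiently small in terms of $\eta$. Let $n$ be large, take any $k$-edge coloring of $T$, and apply Lemma \ref{l:reg}. Call $(i,j)$ {\em regular} if $i\ne j$ and $(V_i,V_j)$ is $\varepsilon$-regular. By \eqref{e:disc}, for all $i\ne j$ we can fix a color $c(i,j)$ whose density from $V_i$ to $V_j$ is at least $1/(3k)$.

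Call $v\in V_i$ {\em good} if there is a color $a(v)$ in which $v$ has at least $\eta|V_i|$ in-neighbors and at least $\eta|V_i|$ out-neighbors inside $V_i$. The signature argument of \cite{Y} shows that almost all vertices are good. Indeed, classify the other vertices of $V_i$ by the set of colors in which they have fewer than $\eta|V_i|$ out-neighbors in $V_i$. Within a class $C$, each color has all its out-degrees or all its in-degrees below $\eta|V_i|$. So $\binom{|C|}2\le k\eta|V_i||C|$, and at most $2^k(2k\eta|V_i|+1)$ vertices of $V_i$ are not good.

For $u\in V_i$, let $\Gamma(u)$ be the set of vertices $v$ for which one of the following holds, where $V_j$ is the part of $v$.
\begin{itemize}
\item[(i)] The pair $(i,j)$ is regular, $u$ is good and $a(u)=c(i,j)$.
\item[(ii)] The pair $(i,j)$ is regular, $v$ is good and $a(v)=c(i,j)$.
\item[(iii)] For some $h$, the pairs $(i,h)$ and $(h,j)$ are regular and $c(i,h)=c(h,j)$.
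\end{itemize}
There are at most $(k+1)m$ different sets $\Gamma(u)$.

{\em Most vertices $u$ reach most of $\Gamma(u)$.} Fix $i$ and $j$. In case (i), $u$ has at least $\varepsilon|V_i|$ out-neighbors of color $c(i,j)$ in $V_i$. By regularity, all but $\varepsilon|V_j|$ vertices of $V_j$ receive an edge of that color from one of them. Case (ii) is symmetric. In case (iii), fix one suitable $h$. All but $\varepsilon|V_i|$ vertices of $V_i$ have at least $\varepsilon|V_h|$ out-neighbors of color $c(i,h)$ in $V_h$, and for these we argue as in case (i). Altogether, there are at most $4\varepsilon n^2$ pairs $(u,v)$ with $v\in\Gamma(u)$ such that $u$ does not reach $v$ in two steps. So all but $2\sqrt\varepsilon\,n$ vertices $u$ reach all but $2\sqrt\varepsilon\,n$ vertices of $\Gamma(u)$ in two steps.

{\em At least $n/(4s)$ vertices $u$ have $|\Gamma(u)|\ge(1/\gamma_k-2\delta)n$.} Suppose not, and choose vertices $u_1,\ldots,u_s$ independently and uniformly. Each of the following events has probability at least $\frac34$.
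\begin{itemize}
\item Every $u_p$ has $|\Gamma(u_p)|<(1/\gamma_k-2\delta)n$.
\item No $u_p$ with $|\Gamma(u_p)|<(1/\gamma_k-2\delta)n$ has $(1/\gamma_k-\delta)(s-1)$ or more of the other samples in $\Gamma(u_p)$. This follows from Hoeffding's inequality and the choice of $s$.
\item All samples are good, they lie in distinct parts, and all ordered pairs of these parts are regular. This follows from the choice of $\eta$ and $\varepsilon$.
\end{itemize}
Fix an outcome in which all three occur. Define a $k$-template on the samples by giving the loop at $u$ the color $a(u)$, and giving a pair $(u,v)\in V_i\times V_j$ with $i\ne j$ the color $c(i,j)$. Some sample $u$ covers at least $s/\gamma_k$ samples. Each $v\ne u$ covered by $u$ lies in $\Gamma(u)$, by (i), (ii) or (iii) according as the middle element is $u$, $v$ or a third sample. Since $s/\gamma_k-1\ge(1/\gamma_k-\delta)(s-1)$, this contradicts the first two events.

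Finally, by \eqref{e:disc}, for any given set $Z$ at most $3\sqrt n/\delta$ vertices have fewer than $|Z|/2-\delta n$ out-neighbors in $Z$. Apply this to the complements of the at most $(k+1)m$ sets $\Gamma(u)$. As $2\sqrt\varepsilon<\min\{\delta,1/(8s)\}$, there is a vertex $u$ with $|\Gamma(u)|\ge(1/\gamma_k-2\delta)n$ that reaches in two steps at least
$$
\bigl(|\Gamma(u)|-\delta n\bigr)+\Bigl(\frac{n-|\Gamma(u)|}2-\delta n\Bigr)\ge\Bigl(\frac12+\frac1{2\gamma_k}-3\delta\Bigr)n
$$
vertices. Since $\delta$ was arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t:1} and \ref{t:2}]
Theorem \ref{t:1}(a) follows from Lemmas \ref{l:sperner}, \ref{l:half} and \ref{l:transfer}, with $\varepsilon_k=\max\{0,1-M_k/(2\gamma_k)\}$. Part (b) is Lemma \ref{l:upper} with $j=1$. For $k\in\{2,3\}$ we have $M_k=k$. So Lemmas \ref{l:sperner} and \ref{l:transfer} give the lower bound $\frac12+\frac1{2k}-o(1)$ on $f^*(k,2,n)/n$, and Lemma \ref{l:upper} with $j=k$ matches it.
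\end{proof}

\section{Two colors and depth at least $3$}\label{sec:two}

In this section the colors are red and blue, and $t=\lceil40\ln n\rceil$. We need two properties of the random tournament.

\begin{lemma}\label{l:props}
Whp a random tournament $T$ on $n$ vertices satisfies the following.\\
(P1) For every set $F$ of at most $\frac12\log_2n$ vertices and every $F'\subseteq F$, at least $\log_2n$ vertices outside $F$ have exactly $F'$ as their set of in-neighbors in $F$.\\
(P2) For every set $Z$ with $|Z|\ge4t$, fewer than $t$ vertices of $T$ have at most $|Z|/4$ out-neighbors in $Z$. The same holds for in-neighbors.
\end{lemma}
\begin{proof}
The count in (P1) is binomial with mean at least $\sqrt n/2$. It is too small with probability $e^{-\Omega(\sqrt n)}$, and there are only $e^{O(\log^2n)}$ choices of $F$ and $F'$.

By Hoeffding's inequality, the probability that some two disjoint $t$-sets $A,B$ have $e(A,B)\le t^2/3$ is at most $n^{2t}e^{-t^2/18}=o(1)$. Suppose there are no such sets. By averaging, $e(A,B)>|A||B|/3$ for all disjoint $A,B$ of size at least $t$. If $A$ is any set of $t$ vertices and $B=Z\setminus A$, then $|B|\ge3|Z|/4$. So some vertex of $A$ has more than $|B|/3\ge|Z|/4$ out-neighbors in $Z$. In-neighbors are handled in the same way.
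\end{proof}

Fix a tournament $T$ with these properties. The upper bound comes from a small subtournament that no monochromatic path can leave and re-enter. For $r=1$, the subtournament below is an example from \cite{SSW} that is also used in \cite{Y}.

\begin{proof}[Proof of Theorem \ref{t:3}(b)]
Let $r=\lfloor(\log_2n-4)/(2\ell+2)\rfloor$, which we may assume is positive, and let $q=(\ell+1)r+1$. Define a colored tournament on $[q]$ as follows. For $i<j$, take a red edge from $i$ to $j$ if $j-i\le r$, and a blue edge from $j$ to $i$ otherwise. Red edges go up by at most $r$ and blue edges go down by more than $r$. So in $\ell$ steps, $j$ reaches no $i$ with $j-r\le i<j$ and no $i$ with $i>j+\ell r$. The number of such $i\in[q]$ is $\min\{r,j-1\}+\max\{0,r+1-j\}=r$.

As $q+1\le\frac12\log_2n$, property (P1) lets us embed this tournament in $T$ one vertex at a time. Let $Q$ be its image, let $S$ be the set of common out-neighbors of $Q$, and let $A$ be the set of remaining vertices. Color $T[Q]$ as above, color all edges from $A$ to $Q\cup S$ red, and color every other edge blue. We check that each vertex $v$ fails to reach at least $r$ vertices in $\ell$ steps.

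Suppose $v\in Q$. Every edge leaving $Q$ is blue and every edge entering $Q$ is red. So a monochromatic path with both ends in $Q$ stays in $Q$, and $v$ misses $r$ vertices of $Q$.

Suppose $v\in S$. Then all edges out of $v$ are blue, so $v$ reaches no vertex of $Q$.

Suppose $v\in A$. A blue path from $v$ stays in $A$. A red path from $v$ either is a single edge into $S$, or enters $Q$ at once and stays there. So $v$ reaches none of its in-neighbors in $S$. By (P1) with $F=Q\cup\{v\}$ and $F'=Q$, there are at least $r$ of them.
\end{proof}

We turn to the lower bound, which it suffices to prove for $\ell=3$. Suppose for a contradiction that $T$ is colored so that every path-monochromatic arborescence of depth at most $3$ misses at least $600t$ vertices. This assumption stays in force for the rest of the section.

Let $R(v)$ and $B(v)$ be the red and blue out-neighborhoods of $v$. Let $W(v)$ be the set of vertices that $v$ does not reach in two steps. Then $|W(v)|\ge600t$, and
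\begin{equation}\label{e:W}
\text{edges from $B(v)$ to $W(v)$ are red, while edges from $R(v)$ to $W(v)$ are blue.}
\end{equation}
The next lemma is the only place where depth $3$ is used.

\begin{lemma}\label{l:cut}
For every vertex $z$, fewer than $4t$ vertices of $B(z)$ receive a red edge from $R(z)$. The same holds with the colors exchanged.
\end{lemma}
\begin{proof}
Suppose that $Y\subseteq B(z)$ consists of $4t$ such vertices. Start an arborescence with root $z$ and children $R(z)$. Label each $y\in Y$ red or blue, independently and uniformly. If $y$ is labeled blue, attach it to $z$. If it is labeled red, attach it to $R(z)$ by a red edge.

Any other vertex $u$ can now be added as a leaf, provided that some edge from a vertex $y\in Y$ to $u$ has the color of the label of $y$. By (P2), all but fewer than $t$ vertices have more than $t$ in-neighbors in $Y$. Each of these fails to be attachable with probability less than $2^{-t}<1/n$. So some labeling gives a path-monochromatic arborescence of depth at most $3$ that misses fewer than $t$ vertices, a contradiction.
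\end{proof}

For a vertex set $U$, let $D_b(U)$ be the set of vertices of $T$ that send at least $5t$ blue edges to $U$. Define $D_r(U)$ in the same way for red. Both sets increase with $U$, and their sizes will serve as potentials.

\begin{lemma}\label{l:descent}
If $u$ sends at least $36t$ blue edges to $U\cap D_b(U)$, then $|D_b(W(u))|<|D_b(U)|$. The same holds with the colors exchanged.
\end{lemma}
\begin{proof}
Let $Z=B(u)\cap U\cap D_b(U)$, so that $|Z|\ge36t$. By \eqref{e:W}, all edges from $Z$ to $W(u)$ are red. Hence $Z\subseteq D_b(U)\setminus D_b(W(u))$, and it suffices to show that $|D_b(W(u))\setminus D_b(U)|<t$.

Let $z\in D_b(W(u))\setminus D_b(U)$, and suppose that $z$ has more than $|Z|/4\ge9t$ out-neighbors in $Z$. Fewer than $5t$ of them are in $B(z)$, so $|R(z)\cap Z|\ge4t$. By (P2), all but fewer than $t$ vertices receive an edge from $R(z)\cap Z$. As $|B(z)\cap W(u)|\ge5t$, at least $4t$ vertices of $B(z)\cap W(u)$ receive such an edge. These edges are red, contradicting Lemma \ref{l:cut}. So $z$ has at most $|Z|/4$ out-neighbors in $Z$, and by (P2) there are fewer than $t$ such vertices.
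\end{proof}

A {\em red core} is a nonempty set $X$ in which every vertex sends at least $36t$ red edges to $X$.

\begin{lemma}\label{l:core}
Suppose that $U$ contains no red core.\\
(i) If $|U|\ge300t$, then some vertex of $U$ sends at least $36t$ blue edges to $U$.\\
(ii) If $|U|\ge600t$, then $|U\cap D_b(U)|\ge300t$.
\end{lemma}
\begin{proof}
For (i), repeatedly delete from $U$ a vertex with fewer than $72t$ out-neighbors in the current set. If $t$ vertices were deleted, they would violate (P2) for the set of at least $299t$ vertices remaining at that moment. So the process stops at a nonempty set of minimum out-degree at least $72t$. This set is not a red core, so one of its vertices sends more than $36t$ blue edges to it.

For (ii), every vertex of $U\setminus D_b(U)$ sends fewer than $5t$ blue edges to $U$. By (i), applied to $U\setminus D_b(U)$, this set has fewer than $300t$ vertices.
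\end{proof}

\begin{proof}[Proof of Theorem \ref{t:3}(a)]
If $T$ has no red core, put $X=V(T)$. Otherwise, let $X$ be a red core with $|D_r(X)|$ minimum. In either case, $W(u)$ contains no red core for any $u\in X$. This is trivial in the first case. In the second case $X\subseteq D_r(X)$, so Lemma \ref{l:descent} gives $|D_r(W(u))|<|D_r(X)|$, and a red core inside $W(u)$ would contradict the choice of $X$.

Choose $u\in X$ with $|D_b(W(u))|$ minimum, and let $N=W(u)\cap D_b(W(u))$. By Lemma \ref{l:core}(ii), $|N|\ge300t$. We claim that some $u'\in X$ sends at least $36t$ blue edges to $N$. If $T$ has no red core, this is Lemma \ref{l:core}(i) applied to $N$. Otherwise $|R(u)\cap X|\ge36t$, so by (P2) some $u'\in R(u)\cap X$ has more than $|N|/4\ge36t$ out-neighbors in $N$. By \eqref{e:W}, all the corresponding edges are blue.

Lemma \ref{l:descent}, applied to $u'$ and $U=W(u)$, now gives $|D_b(W(u'))|<|D_b(W(u))|$. This contradicts the choice of $u$.
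\end{proof}

\section{The extremal case}\label{sec:ext}

\begin{proof}[Proof of Theorem \ref{t:4}(i)]
Let $g(q)$ be the largest integer such that every $k$-edge colored tournament of order $q$ has a vertex that reaches at least $g(q)$ vertices, itself included, in $\ell$ steps. We show that the limit equals $\lambda=\inf_qg(q)/q$.

Blow up a colored tournament attaining $g(q)$, orienting and coloring the edges inside the parts arbitrarily. A monochromatic path projects to a monochromatic walk that is no longer than the path. So $f(k,\ell,n)\le g(q)\lceil n/q\rceil$, and the upper limit is at most $\lambda$.

Conversely, fix $\delta>0$, choose $s$ as in the proof of Lemma \ref{l:transfer}, and let $\eta=1/(4\ell s^{\ell+1})$. Consider a $k$-edge colored tournament of large order $n$. Call $v$ a {\em target} of $u$ if, for some $1\le j\le\ell$, there are at least $\eta n^{j-1}$ monochromatic paths of length $j$ from $u$ to $v$.

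Sample $s$ vertices independently and uniformly. The expected number of monochromatic paths of length between $1$ and $\ell$ in the sample whose last vertex is not a target of the first is at most $\ell\eta s^{\ell+1}=\frac14$. So with probability more than $\frac12$, the samples are distinct and there is no such path. In that event, some sample has at least $\lambda s-1\ge(\lambda-\delta)(s-1)$ targets among the others. By Hoeffding's inequality, this would have probability at most $\frac14$ if every vertex had fewer than $(\lambda-2\delta)n$ targets. Hence some vertex $u$ has at least $(\lambda-2\delta)n$ targets.

A vertex is an inner vertex of at most $\ell n^{j-2}$ paths of length $j$ with given ends. So every target of $u$ that is not an out-neighbor is joined to $u$ by $\Omega(n)$ internally disjoint paths of one color, each of length at most $\ell$. Form disjoint sets $A_1,\ldots,A_k$ by independently placing each vertex other than $u$ in $A_c$ with probability $\delta/k$, for each color $c$. Whp their union has at most $2\delta n$ vertices, and every target is reached in $\ell$ steps by a path of some color $c$ with all inner vertices in $A_c$.

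For each $c$, take the breadth-first search tree of color $c$ from $u$ in $A_c\cup\{u\}$, truncated at depth $\ell-1$. Attach the targets outside $\bigcup_cA_c$ to these trees as leaves. The result is a path-monochromatic arborescence of depth at most $\ell$ with at least $(\lambda-4\delta)n$ vertices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:4}(ii)]
A vertex of maximum out-degree gives the lower bound. For the upper bound, let $r=\lfloor n/2\rfloor$ and consider the tournament on $\mathbb Z_{2r+1}$ in which $i$ has out-neighbors $i+1,\ldots,i+r$. The sets $A=\{0,\ldots,r\}$ and $B=\{r+1,\ldots,2r\}$ induce transitive tournaments. Use one color inside $A$ and inside $B$, a second from $A$ to $B$, and a third from $B$ to $A$. A monochromatic path of length at least $2$ lies inside $A$ or inside $B$, so every vertex reaches only itself and its $r$ out-neighbors. If $n$ is even, delete any one vertex.
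\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} N. Alon and A. Shapira, Testing subgraphs in directed graphs, {\em J. Comput. System Sci.} 69 (2004), 354--382.

\bibitem{BDH} L. Beaudou, L. Devroye and G. Hahn, A lower bound on the size of an absorbing set in an arc-coloured tournament, {\em Discrete Math.} 342 (2019), 143--144.

\bibitem{BLT} N. Bousquet, W. Lochet and S. Thomass\'e, A proof of the Erd\H{o}s--Sands--Sauer--Woodrow conjecture, {\em J. Combin. Theory Ser. B} 137 (2019), 316--319.

\bibitem{CH} L. Caccetta and R. H\"aggkvist, On minimal digraphs with given girth, {\em Congr. Numer.} 21 (1978), 181--187.

\bibitem{CN} P. Colinot and A. Newman, Elections, fractional dichromatic number and domination in tournaments and digraphs, arXiv:2609.35186 (2026).

\bibitem{KS} J. Koml\'os and M. Simonovits, Szemer\'edi's regularity lemma and its applications in graph theory, in {\em Combinatorics, Paul Erd\H{o}s is Eighty}, Vol. 2, Bolyai Soc. Math. Stud. 2 (1996), 295--352.

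\bibitem{L} D. Lubell, A short proof of Sperner's lemma, {\em J. Combin. Theory} 1 (1966), 299.

\bibitem{SSW} B. Sands, N. Sauer and R. Woodrow, On monochromatic paths in edge-coloured digraphs, {\em J. Combin. Theory Ser. B} 33 (1982), 271--275.

\bibitem{S} E. Sperner, Ein Satz \"uber Untermengen einer endlichen Menge, {\em Math. Z.} 27 (1928), 544--548.

\bibitem{Y} R. Yuster, Path-monochromatic bounded depth rooted trees in (random) tournaments, {\em Discrete Math.} 347 (2024), 114022.

\end{thebibliography}

\end{document}
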